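\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{cyr}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{cyr}{"58}

\newcommand{\Ga}{\mathbf G_{\mathrm a}}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\Ad}{\mathbf A}
\newcommand{\Af}{\mathbb A}
\newcommand{\Fp}{\mathbf F_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HH}{\mathrm H}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
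\newtheorem{rem}[thm]{Remark}

\title[The congruence subgroup problem for solvable groups]{The congruence subgroup problem for solvable algebraic groups over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a number field, every solvable linear algebraic group has the congruence subgroup property, and unipotent radicals never contribute to congruence kernels. Both facts fail in positive characteristic. We solve the congruence subgroup problem for all solvable groups over a global function field $k$. The congruence kernel is either trivial or infinite, and it is trivial exactly when the $k$-points of the split unipotent radical $U$ are generated by their commutators with a certain torus. For an arbitrary semidirect product $L\ltimes U$, we decide in the same way whether $U$ contributes to the congruence kernel. In a family of examples, we compute this kernel in terms of Tate-Shafarevich groups.
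\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and notation}

Unless stated otherwise, the algebraic groups in this article are smooth and affine. Let $k$ be a global field of characteristic $p>0$, with set of places $\Omega$. Choose a finite nonempty set $S\subset\Omega$, and write $\OO$ for the ring of $S$-integers and $\Ad$ for the ring of adeles without components in $S$. Given an algebraic group $G\subseteq\mathrm{GL}_n$ over $k$, put $G(\OO)=G(k)\cap\mathrm{GL}_n(\OO)$. For a nonzero ideal $I$ of $\OO$, let $G(I)$ be the group of its elements congruent to $1$ modulo $I$. A subgroup of $G(k)$ is \emph{arithmetic} if it is commensurable with $G(\OO)$, and $G$ has the \emph{congruence subgroup property} if every arithmetic subgroup contains some $G(I)$. The failure of this property is measured by the \emph{congruence kernel}
$$C^S(G)=\bigcap\nolimits_I\overline{G(I)},$$
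where the closures are taken in the profinite completion of $G(\OO)$. It does not depend on the embedding of $G$. The congruence subgroup problem asks when $C^S(G)$ is trivial, or at least finite.

Since the work of Bass, Milnor and Serre \cite{BMS67}, this problem has mostly been studied for semisimple groups (see the survey \cite{PR10}). Over a number field, this is the only essential case. Tori have the congruence subgroup property by Chevalley's theorem on units \cite{Che51}, and so do all solvable groups (\cite{PS72}, \cite{Cha80}). Unipotent radicals cause no trouble there, because every subgroup of finite index in the additive group of $S$-integers contains a nonzero ideal. Over a function field, $\OO$ is an infinite-dimensional $\Fp$-vector space, so that $C^S(\Ga)$ is already infinite. On the other hand, the affine group $\Gm\ltimes\Ga$ has the congruence subgroup property when $|S|\geq2$. The problem is therefore to find out which solvable groups have it and, more generally, when a unipotent radical may be discarded. The closest earlier work known to us is Sharomet's note \cite{Sha87} on solvable groups in positive characteristic, which we have not been able to consult.

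We give a complete answer for solvable groups. Let $G$ be connected and solvable, let $U$ be its largest split unipotent normal subgroup, and let $T$ be a maximal torus. Write $T_S$ for the identity component of the Zariski closure of $T(\OO)$. Our main result (Theorem \ref{thmsolv}) is that
$$C^S(G)=1\quad\Longleftrightarrow\quad C^S(G)\textrm{ is finite}\quad\Longleftrightarrow\quad U(k)=[T_S(k),U(k)].$$
The last condition concerns abstract groups. It is strictly stronger than the equality $U=[T_S,U]$ of algebraic groups, and no condition over the algebraic closure can replace it (Example \ref{exforms}).

The same method applies to any group $G$ with a split unipotent normal subgroup $U$. It gives a sufficient condition for the map $C^S(G)\to C^S(G/U)$ to be an isomorphism. When $U$ has a complement in $G$, this condition is also necessary, and the kernel of the map is infinite if it fails (Theorem \ref{thmmain}). For instance, a group $G=\mathrm{SL}_n\ltimes U$ with $n\geq3$ has the congruence subgroup property if and only if $G(k)$ is perfect. We do not prove necessity for non-solvable groups in which $U$ has no complement.

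In Section 2, we enlarge the class of polynomial maps by the operators which extract the coordinates of an element of $k$ over $k^p$. These are the $\lambda$-functions from the model theory of separably closed fields, and they give a concrete form of Kato's relative perfection \cite{Kat86}. Section 3 contains the arithmetic input: an additive polynomial is surjective on $k$ if and only if it has a section in this larger class, and otherwise it is far from being open in the congruence topology. This rests on the cohomology of its kernel and on the failure of strong approximation for wound groups. In Section 4, we reduce questions of generation in a split unipotent group to additive polynomials. The main theorems follow in Section 5. In Section 6, we give examples and compute their congruence kernels, using \DJ onlagi\'c's description \cite{Don24} of the defect of strong approximation.

We use the following notation and conventions:
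\begin{itemize}
\item an \emph{ideal} is always a nonzero ideal $I$ of $\OO$, and $\widehat I$ is its closure in $\Ad$;
\item $k^s$ is a separable closure of $k$, and $t$ is a fixed element of $k\setminus k^p$;
\item $[h,u]=huh^{-1}u^{-1}$, and $[X,Y]$ is the group generated by all $[x,y]$ with $x\in X$, $y\in Y$;
\item for an algebraic subgroup $H\subseteq G$, we put $H(I)=H(k)\cap G(I)$;
\item a connected unipotent group is \emph{split} if it is a successive extension of copies of $\Ga$, and \emph{wound} if it contains no copy of $\Ga$.
\end{itemize}
For the basic properties of unipotent groups, see \cite{CGP15}, Appendix B. We often use that a torsor under a split group over an affine scheme has a section. In particular, a split group is isomorphic, as a scheme, to an affine space $\Af^d$. We always let its identity element correspond to $0$.

\section{Congruence kernels and Cartier polynomials}

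For an affine $k$-scheme $X$ of finite type, the \emph{congruence topology} on $X(k)$ is the one induced from $X(\Ad)$. All morphisms are continuous for it. The ideals form a basis of neighborhoods of $0$ in $k$, and the groups $G(I)$ form a basis of neighborhoods of $1$ in $G(k)$. We begin with two standard facts.

\begin{lem}\label{lemrel}
Let $U$ be a split unipotent normal subgroup of $G$. The map $C^S(G)\to C^S(G/U)$ is surjective, and its kernel is $C^S(G,U):=\bigcap_I\overline{U(I)}$, with closures taken in the profinite completion of $G(\OO)$.
\end{lem}
\begin{proof}
The projection $\pi:G\to G/U$ has a scheme-theoretic section, so it is open for the congruence topologies. Hence $\pi(G(\OO))$ is arithmetic, and the groups $\pi(G(I))$ form a basis of neighborhoods of $1$. Passing to profinite completions, $\overline{G(I)}$ maps onto $\overline{\pi(G(I))}$, and surjectivity follows by compactness. The kernel of the map between the completions is $\overline{U(\OO)}$. It meets the open and closed subgroup $\overline{G(I)}$ in $\overline{U(I)}$.
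\end{proof}

\begin{lem}[Chevalley]\label{lemtori}
Every torus $T$ has the congruence subgroup property.
\end{lem}
\begin{proof}
Let $k'/k$ be a finite separable extension splitting $T$, and let $E$ be the finitely generated group of $S$-units of $k'$. A basis of characters embeds $T(\OO)$ continuously into a product of copies of $E$. Every subgroup of a finitely generated Abelian group inherits its full profinite topology from the ambient group. It is thus enough to show that the group $E^n$ of $n$-th powers is open in $E$, for all $n\geq1$.

If $x\in E\setminus E^n$, then $x$ is not an $n$-th power in $k'$. By the Grunwald-Wang theorem, which has no special case in positive characteristic (\cite{AT09}, Chapter X), it is not an $n$-th power in some $k'_w$ with $w$ not above $S$. Hence $xE^n$ lies in the compact set $x(\OO_w^\times)^n$, which does not contain $1$. Since $E/E^n$ is finite, we are done.
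\end{proof}

Every $x\in k^s$ can be written uniquely as $x=\sum_{i=0}^{p-1}t^ic_i(x)^p$. The maps $c_i:k^s\to k^s$ are additive and preserve $k$. Applying all of them to every coordinate, and iterating $e$ times, we get an additive bijection
$$\kappa^e:(k^s)^n\longrightarrow(k^s)^{np^e}.$$
It restricts to a bijection on $k$-points, and its inverse is a polynomial map over $k$. For $n=1$, the components $x^{(i)}$ of $\kappa^e(x)$ are given by $x=\sum_{i=0}^{p^e-1}t^i(x^{(i)})^{p^e}$.

\begin{defn}
A \emph{Cartier polynomial map}, or \emph{C-map}, $\Af^n\to\Af^m$ is a map $(k^s)^n\to(k^s)^m$ of the form $P\circ\kappa^e$, where $e\geq0$ and $P$ is a polynomial map over $k$. It is \emph{pointed} if it sends $0$ to $0$.
\end{defn}

The exponent $e$ may always be increased, so sums and products of C-maps are C-maps.

\begin{lem}\label{lemcmaps}
C-maps have the following properties:
\begin{enumerate}[a)]
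\item They are closed under composition.
\item They are continuous on $k$-points for the congruence topology.
\item A C-map $\Af^1\to\Af^1$ which vanishes on a subgroup of finite index in an ideal is zero.
\end{enumerate}
\end{lem}
\begin{proof}
Substitute $x_j=\sum_it^iy_{ij}^p$ into a polynomial $P(x)$. The result can be written as $\sum_it^iP_i(y)^p$ with polynomials $P_i$ over $k$. Thus $c_i\circ P=P_i\circ\kappa^1$, and (a) follows.

For (b), it suffices to treat the maps $c_i$. The ring $\OO$ is a finitely generated $\OO^p$-module and $c_i(a^px)=ac_i(x)$. Therefore $c_i(\OO)$ lies in a fractional ideal $\mathfrak a$, and $c_i(a^p\OO)\subseteq a\mathfrak a$ for all $a\in k$.

The image of an ideal under $\kappa^e$ is an open subgroup of $k^{p^e}$. Any subgroup of finite index in it contains a product of $p^e$ infinite sets, so it is Zariski dense. This gives (c).
\end{proof}

By (a), it makes sense to speak of C-maps between split unipotent groups.

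\section{Additive polynomials and strong approximation}

In this section, we study the image of a homomorphism $\Phi:\Ga^r\to\Ga$, that is, of an additive polynomial. Its kernel need not be smooth or connected. We rely on two known theorems about a smooth connected unipotent group $W$ over $k$:
\begin{itemize}
\item If $W$ is wound, then $W(k_v)$ is compact for all $v\in\Omega$ (\cite{Oes84}, Chapter VI, \S\S1--2).
\item If $W$ is not split, then $\HH^1(k,W)$ is infinite (\cite{RosPW}, Theorem 1.6; see also \cite{TT08}).
\end{itemize}

\begin{lem}\label{lemwound}
Let $W$ be a smooth unipotent group over $k$.
\begin{enumerate}[a)]
\item If $W^0$ is wound, then $W(k)$ is discrete in $W(\Ad)$.
\item If $W$ is commutative and is either disconnected or not split, then the closure of $W(k)$ has infinite index in $W(\Ad)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $K$ be a compact open subgroup of $W(\Ad)$. In case (a), the group $K\times\prod_{v\in S}W(k_v)$ is compact. Since $W(k)$ is discrete and closed in the full adelic group, $W(k)\cap K$ is finite.

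For (b), let $W_1\neq0$ be the quotient of $W$ by its largest split subgroup. Its identity component is wound, and $W(\Ad)\to W_1(\Ad)$ is continuous and surjective. By (a), the group $W_1(k)$ is closed in $W_1(\Ad)$ and meets the compact open subgroup $K=\prod_{v\notin S}W_1(\OO_v)$ in a finite group. It remains to see that $K$ is infinite. By smoothness, $W_1$ has a nonzero point over a finite separable extension $k'/k$. This point is integral at almost all places, and infinitely many places split completely in $k'$. Hence infinitely many factors of $K$ are nonzero.
\end{proof}

The next lemma separates $\Phi$ into a smooth part and a part which is injective on $k^s$-points.

\begin{lem}\label{lemfactor}
Every homomorphism $\Phi:\Ga^r\to\Ga$ factors as $\Phi=\Phi'\circ f$, where $f:\Ga^r\to\Ga^m$ is a smooth surjective homomorphism, and $\Phi':\Ga^m\to\Ga$ is a homomorphism satisfying $D\circ\Phi'=\id$ for some C-map $D:\Af^1\to\Af^m$.
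\end{lem}
\begin{proof}
The additive polynomials in $r$ variables form a free left module over the twisted polynomial ring $k[F]$, where $Fg=g^p$. Let $\mathcal I$ be the submodule of those which are equal to $D\circ\Phi$ for some C-map $D:\Af^1\to\Af^1$. It contains $\Phi$. Left ideals of $k[F]$ are principal, so $\mathcal I$ has a basis $f_1,\dots,f_m$.

We claim that the linear terms of the $f_j$ are linearly independent. Suppose that $g=\sum_ja_jf_j$, with $a_j\in k$, has no linear term. Then $g=\sum_it^ig_i^p$ for some additive polynomials $g_i$, and $g_i=c_i\circ g$ lies in $\mathcal I$. Thus $g\in\sum_it^iF\mathcal I$, so its coordinates $a_j\in k[F]$ have no constant term. They must all vanish, which proves the claim.

It follows that $f=(f_1,\dots,f_m)$ is smooth, hence surjective on $k^s$-points. By construction, $\Phi=\Phi'\circ f$ for a homomorphism $\Phi'$, and $f=D\circ\Phi$ for a C-map $D$. Thus $D\circ\Phi'\circ f=f$, and we may cancel $f$.
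\end{proof}

\begin{prop}\label{propadd}
For a homomorphism $\Phi:\Ga^r\to\Ga$, the following are equivalent:
\begin{enumerate}[i)]
\item $\Phi(k^r)=k$.
\item There is a pointed C-map $\psi:\Af^1\to\Af^r$ such that $\Phi\circ\psi=\id$.
\item There is an integer $n$ such that, for every ideal $J$, the image of some ideal $I$ in $k/\Phi(J^{\oplus r})$ has at most $n$ elements.
\end{enumerate}
\end{prop}
\begin{proof}
Statement (ii) implies (i). By continuity of $\psi$, it also implies (iii) with $n=1$. For the converses, take $f$, $\Phi'$ and $D$ as in Lemma \ref{lemfactor}, and put $W=\ker f$. This group is smooth. Since $\Phi'$ is injective on $k$-points, $W(k)$ is the kernel of $\Phi$ on $k^r$. We proceed in three steps.
\smallskip

\emph{Step 1: (i) implies that $W$ is split.} For $y\in k^m$, we can write $\Phi'(y)=\Phi(x)$ with $x\in k^r$, and then $y=f(x)$. So $f$ is surjective on $k$-points, and the same holds for the finite \'etale covering $\Ga^r/W^0\to\Ga^m$. Its source is geometrically integral, so it has degree $1$ by Hilbert's irreducibility theorem. Thus $W$ is connected. Moreover, $\HH^1(k,W)=k^m/f(k^r)=0$, so $W$ is split.
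\smallskip

\emph{Step 2: (iii) implies that $W$ is split.} Suppose the contrary. By Lemma \ref{lemwound}(b), there are points $w_0,\dots,w_n\in W(\Ad)$ and an ideal $J$ such that
\begin{equation}\label{eqsep}
w_a-w_b\notin W(k)+\widehat J^{\oplus r}\quad\textrm{for }a\neq b.
\end{equation}
Let $I$ be any ideal. The field $k$ is dense in $\Ad$ and $\Phi(w_a)=0$, so we can choose $x_a\in k^r$ with $x_a-w_a\in\widehat J^{\oplus r}$ and $\Phi(x_a)\in I$. If $\Phi(x_a)-\Phi(x_b)=\Phi(y)$ with $y\in J^{\oplus r}$, then $x_a-x_b-y\in W(k)$, and \eqref{eqsep} forces $a=b$. Hence the image of $I$ in $k/\Phi(J^{\oplus r})$ has more than $n$ elements, contrary to (iii).
\smallskip

\emph{Step 3: Either of (i) and (iii) implies (ii).} As $W$ is split, $f$ has a polynomial section $s$, which we normalize by $s(0)=0$. The C-map $\psi=s\circ D$ is pointed, and
$$\Phi\circ\psi\circ\Phi=\Phi'\circ f\circ s\circ f=\Phi.$$
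So $\id-\Phi\circ\psi$ vanishes on $\Phi(k^r)$. Under either assumption, this set contains a subgroup of finite index in an ideal. We conclude by Lemma \ref{lemcmaps}(c).
\end{proof}

\begin{rem}
Step 2 is an additive version of Serre's observation \cite{Ser67} that a nontrivial separable isogeny onto a semisimple group produces noncongruence subgroups. Here the finite kernel of the isogeny is replaced by $W$, which may be connected.
\end{rem}

\section{Generation in split unipotent groups}

We now show that the subgroup of $k$ generated by the values of a pointed C-map is the image of an additive polynomial. We need this for families of maps, and in the form of identities between C-maps. The essential case is that of monomials, where it is an identity of the kind familiar from Waring's problem in positive characteristic.

\begin{lem}\label{lemver}
Let $M\subset\mathbf Z_{\geq0}^n$ be a finite set of exponent vectors, none of them divisible by $p$. Define $\nu:\Af^n\to\Af^M$ by $\nu(x)=(x^\alpha)_{\alpha\in M}$. Then the identity of $\Af^M$ is a finite sum of maps $\nu\circ\xi$, where the $\xi:\Af^M\to\Af^n$ are pointed C-maps.
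\end{lem}
\begin{proof}
The additive span $B$ of $\nu(k^n)$ is a subring of $k^M$. We first prove that $B=k^M$. Fix $\alpha\in M$ and say that $d=\alpha_1$ is prime to $p$. The projection $B_\alpha\subseteq k$ of $B$ contains all $d$-th powers. It is an infinite field, because $x^{-1}=x^{d-1}(1/x)^d$. For any $x\in k$, the polynomial $a\mapsto(1+ax)^d$ maps $B_\alpha$ to itself. By interpolation, its linear coefficient $d\cdot x$ lies in $B_\alpha$. Thus $B_\alpha=k$.

By the Chinese remainder theorem, it remains to show that the maximal ideals $\ker(B\to B_\alpha)$ are distinct. If those for $\alpha$ and $\beta$ agree, then some automorphism $\tau$ of $k$ satisfies $\tau(x^\alpha)=x^\beta$ for all $x\in k^n$. In particular, $\tau(t)^{\alpha_i}=t^{\beta_i}$ for every $i$. The elements $t$ and $\tau(t)$ are nonconstant, and $[k:\Fp(t)]=[k:\Fp(\tau(t))]$. Comparing degrees gives $\alpha=\beta$. Hence $B=k^M$.

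Let $\mathcal R$ be the group of all finite sums of maps $\nu\circ\xi$ as in the statement. As $\nu$ is multiplicative, $\mathcal R$ is a module over $B=k^M$. Therefore it is a $k$-vector space which contains all maps $\xi^\alpha e_\alpha$, where $(e_\alpha)$ is the standard basis of $k^M$. Fix $\alpha$ as above, and a power $q=p^e\geq|\alpha|$. For a pointed C-map $z:\Af^M\to\Af^1$ and $a\in k$, take
$$\xi=\big(z+az^{q-|\alpha|+1},z,\dots,z\big),\quad\textrm{so that}\quad\xi^\alpha=z^{|\alpha|}\big(1+az^{q-|\alpha|}\big)^d.$$
Interpolation in $a$ shows that $z^qe_\alpha\in\mathcal R$. Finally, the coordinate $w_\alpha$ on $\Af^M$ is equal to $\sum_it^i(w_\alpha^{(i)})^q$. So $w_\alpha e_\alpha\in\mathcal R$, and we sum over $\alpha$.
\end{proof}

\begin{lem}\label{lemlin}
Let $\phi:\Af^N\times\Af^n\to\Af^1$ be a C-map, and let $\Delta\subseteq k^N$ be a set such that $\phi(h,0)=0$ for all $h\in\Delta$. There is a homomorphism $\Phi:\Ga^r\to\Ga$ with the following two properties:
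\begin{enumerate}[a)]
\item There is a C-map $\widetilde\phi:\Af^N\times\Af^n\to\Af^r$ such that $\widetilde\phi(h,0)=0$ and $\phi(h,x)=\Phi(\widetilde\phi(h,x))$ for all $h\in\Delta$ and all $x$.
\item $\Phi$ is a finite sum of maps $y\mapsto\phi(h,\xi(y))$, where $h\in\Delta$ and $\xi$ is a pointed C-map.
\end{enumerate}
\end{lem}
\begin{proof}
For $e$ large enough, $\phi(h,x)$ is a polynomial in $\kappa^e(x)$ whose coefficients are C-maps of $h$. Every nonconstant monomial is the $p^j$-th power of one whose exponent vector is not divisible by $p$. Hence, for a suitable $M$ as in Lemma \ref{lemver} and for all $h\in\Delta$, we have
$$\phi(h,x)=\Phi_h\big(\nu(\kappa^e(x))\big),\qquad\Phi_h(w)=\sum_{\alpha\in M}\sum_{j=0}^{j_0}b_{\alpha j}(h)\,w_\alpha^{p^j},$$
with C-maps $b_{\alpha j}$. Write $b_{\alpha j}=\sum_{i<p^j}t^ib_{\alpha ji}^{p^j}$, where the $b_{\alpha ji}$ are again C-maps. Then $\Phi_h=\Psi\circ L_h$ for
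$$\Psi(y)=\sum_{j=0}^{j_0}\sum_{i<p^j}t^iy_{ji}^{p^j},\qquad(L_hw)_{ji}=\sum_{\alpha\in M}b_{\alpha ji}(h)\,w_\alpha.$$
The point is that $\Psi$ does not depend on $h$, while $L_h$ is linear.

Let $V\simeq\Ga^r$ be the linear subspace spanned by the images of the $L_h$ with $h\in\Delta$, and let $\Phi$ be the restriction of $\Psi$ to $V$. If $\mathrm{pr}$ is a linear projection onto $V$, then $\widetilde\phi(h,x)=\mathrm{pr}\,L_h\nu(\kappa^e(x))$ satisfies (a).

Since $V$ has finite dimension, there are finitely many $h_l\in\Delta$ and linear maps $R_l:V\to\Af^M$ with $\sum_lL_{h_l}R_l=\id_V$. Write $\id=\sum_a\nu\circ\xi_a$ as in Lemma \ref{lemver}. Then
$$\Phi(y)=\sum\nolimits_l\Phi_{h_l}(R_ly)=\sum\nolimits_{l,a}\phi\big(h_l,(\kappa^e)^{-1}\xi_a(R_ly)\big),$$
which is (b).
\end{proof}

For the rest of this section, we fix a split unipotent group $U$, a nonempty set $\Delta\subseteq k^N$, and a C-map $\sigma:\Af^N\times\Af^n\to U$ such that $\sigma(h,0)=1$ for all $h\in\Delta$.

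\begin{defn}
A \emph{word} is a map $k^m\to U(k)$ of the form
$$y\longmapsto\sigma(h_1,\xi_1(y))\cdots\sigma(h_l,\xi_l(y)),$$
where the $h_j$ lie in $\Delta$ and the $\xi_j:\Af^m\to\Af^n$ are pointed C-maps.
\end{defn}

Every word is the restriction of a pointed C-map. Words are closed under pointwise products, and under precomposition with pointed C-maps. They are also closed under pointwise inverses, because $U$ has finite exponent.

\begin{thm}\label{thmgen}
If the elements $\sigma(h,x)$, for $h\in\Delta$ and $x\in k^n$, generate $U(k)$, then statement \textup{(A)} below holds. Otherwise, statement \textup{(B)} holds.
\begin{enumerate}[\upshape(A)]
\item The identity map of $U(k)$ is a word.
\item There are a homomorphism $\Phi:\Ga^r\to\Ga$ with $\Phi(k^r)\neq k$, pointed C-maps
$$\theta:U\to\Af^1,\qquad\iota:\Af^1\to U,\qquad\beta:U\times U\to\Af^r,$$
and a C-map $\gamma:\Af^N\times\Af^n\to\Af^r$, which satisfy the following on $k$-points, for all $h\in\Delta$:
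\begin{gather*}
\theta(\iota(z))=z,\qquad\theta(uv)=\theta(u)+\theta(v)+\Phi(\beta(u,v)),\\
\gamma(h,0)=0,\qquad\theta(\sigma(h,x))=\Phi(\gamma(h,x)).
\end{gather*}
\end{enumerate}
\end{thm}
\begin{proof}
If (A) holds, then the elements $\sigma(h,x)$ generate $U(k)$. If (B) holds, then $\theta$ induces a surjective homomorphism $U(k)\to k/\Phi(k^r)\neq0$ which kills all of them. It therefore suffices to show that one of the two statements always holds. We use induction on $\dim U$, the case $U=1$ being trivial.

Choose a central subgroup $Z\simeq\Ga$ of $U$, and denote the projection to the split group $\overline U=U/Z$ by a bar. Suppose first that (B) holds for $\overline U$ and $\overline\sigma$. We then pull back $\theta$ and $\beta$ to $U$, and we lift $\iota$ by means of a pointed section of $U\to\overline U$. This gives (B) for $U$.

Otherwise, the identity of $\overline U(k)$ is a word for $\overline\sigma$. The same formula, with $\sigma$ in place of $\overline\sigma$, defines a word $s:\overline U(k)\to U(k)$ which is a section of the projection. Put
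$$\theta(u)=u\,s(\overline u)^{-1}\in Z(k)=k,$$
and let $\iota$ be the inclusion of $Z$. The map $\theta$ comes from a pointed C-map, since the coordinate on $Z$ extends to a regular function on $U$. Clearly $\theta\circ\iota=\id$. Now consider the C-map
$$\phi(h;u,v,x)=\big(\theta(uv)-\theta(u)-\theta(v)\big)+\theta(\sigma(h,x)).$$
As $Z$ is central, its two summands are equal, as elements of $U(k)$, to
$$s(\overline u)\,s(\overline v)\,s(\overline{uv})^{-1}\quad\textrm{and}\quad\sigma(h,x)\,s(\overline\sigma(h,x))^{-1}.$$
Thus $\phi(h;-)$ is a word with values in $Z(k)$, for every $h\in\Delta$. Let $\Phi$ and $\widetilde\phi$ be given by Lemma \ref{lemlin}. By part (b) of that lemma, the map $\Phi:k^r\to Z(k)$ is a word as well.

If $\Phi(k^r)=k$, take $\psi$ as in Proposition \ref{propadd}. Then $u=\Phi(\psi(\theta(u)))\cdot s(\overline u)$ expresses the identity of $U(k)$ as a word. If $\Phi(k^r)\neq k$, then (B) holds with
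$$\beta(u,v)=\widetilde\phi(h_0;u,v,0),\qquad\gamma(h,x)=\widetilde\phi(h;1,1,x),$$
where $h_0$ is any fixed element of $\Delta$.
\end{proof}

\section{Criteria for the congruence subgroup property}

Let $U$ be a split unipotent normal subgroup of an algebraic group $G$. Embed $G$ as a closed subscheme of some $\Af^N$. Since $U$ is an affine space, the commutator map $G\times U\to U$ extends to a polynomial map $\sigma:\Af^N\times U\to U$. We have $\sigma(h,1)=1$ for $h\in G(k)$, so Theorem \ref{thmgen} applies to every subgroup $\Delta$ of $G(k)$.

\begin{thm}\label{thmmain}
Let $G$ be an algebraic group over $k$, and $U$ a split unipotent normal subgroup.
\begin{enumerate}[a)]
\item If $[\Delta,U(k)]=U(k)$ for every arithmetic subgroup $\Delta$ of $G(k)$, then $C^S(G)\to C^S(G/U)$ is an isomorphism.
\item If $G=L\ltimes U$ and $[\Delta,U(k)]\neq U(k)$ for some arithmetic subgroup $\Delta$ of $L(k)$, then the kernel of $C^S(G)\to C^S(L)$ is infinite.
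\end{enumerate}
When $G=L\ltimes U$, one of these two cases always occurs.
\end{thm}
\begin{proof}
The last assertion holds because an arithmetic subgroup of $G(k)$ meets $L(k)$ in an arithmetic subgroup.

For (a), let $\Delta$ be a normal subgroup of finite index in $G(\OO)$. By Theorem \ref{thmgen}, there are $h_j\in\Delta$ and pointed C-maps $\xi_j:U\to U$ such that
$$u=[h_1,\xi_1(u)]\cdots[h_l,\xi_l(u)]\quad\textrm{for all }u\in U(k).$$
By Lemma \ref{lemcmaps}(b), there is an ideal $I$ such that every $\xi_j$ maps $U(I)$ into $U(\OO)$. For $u\in U(I)$, each factor then lies in $\Delta$, by normality. So $\Delta$ contains $U(I)$. As $\Delta$ was arbitrary, we get $C^S(G,U)=1$, and Lemma \ref{lemrel} applies.

For (b), Theorem \ref{thmgen} provides $\Phi,\theta,\iota,\beta,\gamma$ as in statement (B). Fix an integer $d\geq1$. We will construct a surjection $C^S(G,U)\to\Fp^d$.

Since $\Phi(k^r)\neq k$, Proposition \ref{propadd} gives an ideal $J$ such that the image of every ideal in the $\Fp$-vector space $Q=k/\Phi(J^{\oplus r})$ has dimension at least $d$. We claim that some linear map $\ell:Q\to\Fp^d$ is surjective on all of these images. Let $Q_1\supseteq Q_2\supseteq\cdots$ be the images of a cofinal decreasing sequence of ideals. If this chain stabilizes, the claim is clear. Otherwise, we may assume that it is strictly decreasing, and choose $q_j\in Q_j\setminus Q_{j+1}$. These vectors are linearly independent, so we can let $\ell$ send $q_j$ to the basis vector of index $j\bmod d$.

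By continuity of $\beta$ and $\gamma$, there is an ideal $I_0$ such that
$$\beta\big(U(I_0)\times U(I_0)\big)\subseteq J^{\oplus r},\qquad\gamma\big(L(I_0)\times U(I_0)\big)\subseteq J^{\oplus r}.$$
The first inclusion shows that $\theta$ induces a homomorphism $U(I_0)\to Q$. The second shows that this homomorphism is invariant under conjugation by $\Delta_0=\Delta\cap L(I_0)$, because $huh^{-1}=\sigma(h,u)u$. It therefore extends to a homomorphism on $\Gamma=\Delta_0\ltimes U(I_0)$ which is trivial on $\Delta_0$. Let $\rho:\Gamma\to\Fp^d$ be its composition with $\ell$.

The subgroup $L(I_0)U(I_0)$ of $G(\OO)$ is open, as $L\times U\to G$ is an isomorphism of schemes. Hence $\Gamma$ has finite index in $G(\OO)$, and $\rho$ extends continuously to the closure of $\Gamma$ in the profinite completion. For every ideal $I\subseteq I_0$, the set $\theta(U(I))$ contains an ideal, by continuity of $\iota$. Thus $\rho(U(I))=\Fp^d$. By compactness, $\rho$ is also surjective on $C^S(G,U)=\bigcap_I\overline{U(I)}$.
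\end{proof}

Commutators with a torus do not change when we shrink an arithmetic subgroup. This will remove the quantifier over $\Delta$ from the criterion.

\begin{lem}\label{lemtorus}
Let $T\subseteq G$ be a torus and $X\subseteq T(k)$ a Zariski dense subset. Then $[X,U(k)]=[T(k),U(k)]$.
\end{lem}
\begin{proof}
Choose $\lambda\in X$ at which no nontrivial weight of $T$ on $\mathrm{Lie}(U)$ takes the value $1$. Let $C$ be the centralizer of $\lambda$ in $U$, and let $M$ be the image of the map $U\to U$, $u\mapsto[u,\lambda]$. By \cite{Bor91}, Proposition 9.3, this map restricts to a $k$-automorphism of the closed subvariety $M$, and multiplication $M\times C\to U$ is a $k$-isomorphism. In particular, $C$ is connected. It has the same Lie algebra as its subgroup $U^T$, so $C=U^T$.

Hence every $u\in U(k)$ is a product $mc$, with $m\in[\lambda,U(k)]$ and $c\in U^T(k)$. For $\tau\in T(k)$, we get $[\tau,u]=[\tau,m]$. This lies in $[\lambda,U(k)]$, because $\tau$ commutes with $\lambda$ and therefore normalizes that group.
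\end{proof}

We can now treat solvable groups. Recall that $T_S$ denotes the identity component of the Zariski closure of $T(\OO)$.

\begin{thm}\label{thmsolv}
Let $G$ be a connected solvable algebraic group over $k$. Let $U$ be its largest split unipotent normal subgroup, and let $T$ be a maximal $k$-torus. The following are equivalent:
\begin{enumerate}[i)]
\item $G$ has the congruence subgroup property.
\item The congruence kernel $C^S(G)$ is finite.
\item $U(k)=[T_S(k),U(k)]$.
\end{enumerate}
\end{thm}
\begin{proof}
By \cite{Con15}, Theorem 5.4, the group $G/U$ is a central extension of a wound unipotent group $W$ by a torus. This torus is the image of $T$, so the kernel of $G\to W$ is $T\ltimes U$. By Lemma \ref{lemwound}(a), it contains some $G(I)$. We may therefore assume that $G=T\ltimes U$.

Suppose (iii). Every arithmetic subgroup $\Delta$ of $G(k)$ meets $T_S(k)$ in a Zariski dense subgroup of $T_S$. So $[\Delta,U(k)]=U(k)$ by Lemma \ref{lemtorus}. Theorem \ref{thmmain}(a) and Lemma \ref{lemtori} now give $C^S(G)\simeq C^S(T)=1$, which is (i). Trivially, (i) implies (ii). Finally, if (iii) fails, then Theorem \ref{thmmain}(b) applies to the arithmetic subgroup $T_S(\OO)$ of $T(k)$, and $C^S(G)$ is infinite.
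\end{proof}

\begin{rem}
This settles the problem for every solvable affine $k$-group scheme $G$ of finite type, smooth or not. Indeed, the identity component of the Zariski closure of $G(k)$ is smooth, connected and solvable, and it contains some $G(I)$. So it has the same congruence kernel as $G$.
\end{rem}

The criterion also takes a simple form for extensions of Chevalley groups.

\begin{cor}\label{corchev}
Let $U$ be a split unipotent normal subgroup of $G$ such that $L=G/U$ is split, almost simple and simply connected. If $[G(k),U(k)]=U(k)$, then $C^S(G)\simeq C^S(L)$.

If moreover $U$ has a complement, so that $G=L\ltimes U$, there are only two possibilities. Either $G(k)$ is perfect and $C^S(G)\simeq C^S(L)$, or $G(k)$ is not perfect and $C^S(G)\to C^S(L)$ has infinite kernel.
\end{cor}
\begin{proof}
The image of $G(\OO)$ in $L(k)$ is open. It therefore contains an element of infinite order, for example one with nonconstant trace in a root subgroup $\mathrm{SL}_2$. Lift it to $G(\OO)$. A suitable power $\lambda$ of this lift is semisimple and generates a Zariski dense subgroup of a nontrivial torus $T\subseteq G$. Every arithmetic subgroup $\Delta$ contains a positive power of each $G(k)$-conjugate of $\lambda$. By Lemma \ref{lemtorus}, the group $[\Delta,U(k)]$ thus contains $[N,U(k)]$, where $N$ is the normal subgroup of $G(k)$ generated by $T(k)$.

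Proper normal subgroups of $L(k)$ are central, so $G(k)=N\cdot U(k)$. If $[G(k),U(k)]=U(k)$, it follows that the nilpotent group $U(k)/[N,U(k)]$ is perfect, hence trivial. Then Theorem \ref{thmmain}(a) applies.

Now let $G=L\ltimes U$ be arbitrary. As $L(k)$ is perfect, the Abelianization of $G(k)$ is $U(k)/[G(k),U(k)]$. If it is trivial, we are in the case just treated. Otherwise, Theorem \ref{thmmain}(b) applies.
\end{proof}

For $n\geq3$, we have $C^S(\mathrm{SL}_n)=1$ by \cite{BMS67}. This gives the statement about $\mathrm{SL}_n\ltimes U$ made in the introduction.

\section{Explicit examples and duality}

Assume from now on that $|S|\geq2$, so that $\OO^\times$ is Zariski dense in $\Gm$. For a nonzero homomorphism $\Phi:\Ga^r\to\Ga$, let $U_\Phi$ be the scheme $\Ga\times\Ga^r\times\Ga$ with the group law
$$(x,y,z)(x',y',z')=\big(x+x',\;y+y',\;z+z'+\Phi(xy')\big).$$
Let $\tau\in\Gm$ act by $(x,y,z)\mapsto(\tau x,\tau^{-1}y,z)$, and put $G_\Phi=\Gm\ltimes U_\Phi$. The derived algebraic group of $G_\Phi$ is $U_\Phi$. On the other hand, $[k^\times,U_\Phi(k)]$ consists of the triples with $z\in\Phi(k^r)$. Indeed, it contains all $(x,0,0)$ and $(0,y,0)$, hence also their commutators $(0,0,\Phi(xy))$, and it is killed by the invariant homomorphism $z\bmod\Phi(k^r)$. By Theorem \ref{thmsolv},
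$$C^S(G_\Phi)=1\quad\Longleftrightarrow\quad\Phi(k^r)=k.$$

\begin{exmp}
For $\Phi(y)=y$, the group $U_\Phi$ is the Heisenberg group, and $G_\Phi$ has the congruence subgroup property. For $\Phi(y)=y^p-y$ and for $\Phi(y)=y^p$, the congruence kernel is infinite, although $G_\Phi$ has no nontrivial unipotent quotient.
\end{exmp}

\begin{exmp}\label{exforms}
Take $r=p$, and consider $\Phi_1=\sum_{i=0}^{p-1}t^iy_i^p$ and $\Phi_2=y_0^p$. The first is surjective on $k$ and the second is not. Thus $C^S(G_{\Phi_1})$ is trivial, while $C^S(G_{\Phi_2})$ is infinite. However, $\Phi_1$ and $\Phi_2$ differ by a linear change of variables over $k^{1/p}$, so the two groups become isomorphic over that field.
\end{exmp}

We finish by computing $C^S(G_\Phi)$ when $W=\ker\Phi$ is smooth and connected. Let $\widehat W=\mathcal Hom(W,\Gm)$ be the dual fppf sheaf. For a set of places $\Sigma$, write $\Sh^i_\Sigma$ for the group of fppf cohomology classes in degree $i$ which vanish at all places outside $\Sigma$, and put $\Sh^i=\Sh^i_\varnothing$. We denote the Pontryagin dual of a locally compact Abelian group $A$ by $A^D$, cohomology groups of $k$ being discrete. Using Rosengarten's Tate duality \cite{RosTD}, \DJ onlagi\'c shows (\cite{Don24}, Proposition 4.2 and its proof) that $W(\Ad)/\overline{W(k)}$ is compact and that there is an exact sequence of continuous maps
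$$0\longrightarrow\overline{W(k)}\longrightarrow W(\Ad)\longrightarrow\Sh^2_{\Omega\setminus S}(\widehat W)^D\longrightarrow\Sh^2(\widehat W)^D\longrightarrow0.$$
Consequently,
\begin{equation}\label{eqdual}
\big(W(\Ad)/\overline{W(k)}\big)^D\simeq\Sh^2_{\Omega\setminus S}(\widehat W)/\Sh^2(\widehat W).
\end{equation}

\begin{prop}
Suppose that $W=\ker\Phi$ is smooth and connected. Then $C^S(G_\Phi)$ is Abelian and killed by $p$, and there is an exact sequence
$$0\longrightarrow\Sh^1_S(W)^D\longrightarrow C^S(G_\Phi)^D\longrightarrow\Sh^2_{\Omega\setminus S}(\widehat W)/\Sh^2(\widehat W)\longrightarrow0.$$
\end{prop}
\begin{proof}
Let $Z\simeq\Ga$ be the central subgroup given by the last coordinate. By Theorem \ref{thmsolv}, the quotient $G_\Phi/Z$ has the congruence subgroup property. So $C^S(G_\Phi)=\bigcap_I\overline{Z(I)}$ by Lemma \ref{lemrel}, which gives the first assertion.

Let $X$ be the group of homomorphisms $\chi:k\to\Fp$ which vanish on $\Phi(J^{\oplus r})$ for some ideal $J$. Let $X_0\subseteq X$ consist of those which vanish on some ideal. We claim that a character $\chi$ of $Z(k)=k$ lies in $X$ if and only if it vanishes on $\Delta\cap Z(k)$ for some arithmetic subgroup $\Delta$.

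Indeed, Theorem \ref{thmsolv} applies to the subgroups $\Gm\ltimes\Ga$ and $\Gm\ltimes\Ga^r$ given by the first two coordinates. Any $\Delta$ therefore contains $(x,0,0)$ and $(0,y,0)$ for all $x\in J$ and $y\in J^{\oplus r}$, with $J$ small enough. Taking commutators, it contains $\Phi((J^2)^{\oplus r})$. Conversely, if $\chi$ kills $\Phi(J^{\oplus r})$, then $(x,y,z)\tau\mapsto\chi(z)$ is a homomorphism on the open subgroup defined by $x\in\OO$, $y\in J^{\oplus r}$ and $\tau\in\OO^\times$. Its kernel contains an arithmetic subgroup. This proves the claim.

It follows that the continuous characters of $\overline{Z(\OO)}$ are the restrictions of the elements of $X$. Such a character vanishes on $\bigcap_I\overline{Z(I)}$ exactly when it vanishes on some $Z(I)$. Hence
$$C^S(G_\Phi)^D=X/X_0.$$

For $\chi\in X$, the character $\chi\circ\Phi$ of $k^r$ extends continuously to a character $\widetilde\chi$ of $\Ad^r$, which vanishes on $W(k)$. Restriction to $W(\Ad)$ defines a map
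$$X/X_0\longrightarrow\big(W(\Ad)/\overline{W(k)}\big)^D.$$
This map is surjective. Given a character in its target, we extend it continuously to $\Ad^r$ and restrict it to $k^r$. There it factors through $\Phi(k^r)$, and we extend the result to $k$.

To find the kernel, recall that $\Phi:\Ad^r\to\Ad$ is open, because $\Phi$ is smooth and surjective with geometrically connected fibers (\cite{Con12}, Theorem 4.5). If $\widetilde\chi$ vanishes on $W(\Ad)$, it is therefore of the form $\chi_0\circ\Phi$ for a continuous character $\chi_0$ of $\Ad$. After subtracting $\chi_0$, we may assume that $\chi$ is a character of $k/\Phi(k^r)=\HH^1(k,W)$. Such a character lies in $X_0$ if and only if it vanishes on the kernel of the map from $\HH^1(k,W)$ to the discrete group $\Ad/\Phi(\Ad^r)$. By openness, $\Phi(\OO_v^r)=\OO_v$ for almost all $v$, so this kernel is $\Sh^1_S(W)$. The kernel of our surjection is thus $\Sh^1_S(W)^D$, and \eqref{eqdual} completes the proof.
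\end{proof}

\begin{exmp}
Let $\Phi=y_1^p-y_1-ty_2^p$. Then $W$ is a wound form of $\Ga$, so $W(k)$ is closed and of infinite index in $W(\Ad)$ by Lemma \ref{lemwound}. By the proposition, $C^S(G_\Phi)$ contains the infinite compact group $W(\Ad)/W(k)$, and the quotient is the profinite completion of $\Sh^1_S(W)$.
\end{exmp}

\end{document}
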